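\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bB}{\mathbb B}
\newcommand{\bL}{\mathbb L}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gD}{\mathfrak D}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\se}{\mathsf e}
\newcommand{\tD}{\widetilde D}
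\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\HJ}{H_{\rm J}}
\newcommand{\Er}{E_{\rm ref}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bosons in a double well]{Bosons in a double well: Josephson Hamiltonian and sharp number fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons with repulsive mean-field interactions in a symmetric double well, as $N$ and the distance between the wells tend to infinity. We derive the Josephson (quantum pendulum) Hamiltonian for the population imbalance, for every coupling constant and with no relation between the two large parameters. We obtain (i) the ground state energy and the excitation spectrum below any fixed energy, up to $o(1)$, (ii) the asymptotics of the small excitation energies on their own scale, (iii) the asymptotic variance and law of the imbalance, and the threshold between complete and fragmented condensation. The charging energy that appears is strictly smaller than that of the Bose-Hubbard model.
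\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean-field Bose gas in a fixed trap is well understood. Its ground state condenses in the minimizer of the Hartree functional, and Bogoliubov theory gives the next order of the energy and the excitation spectrum \cite{Sei,GS,LNSS,DN}. These results rely on a spectral gap above the condensate in the mean-field Hamiltonian. The simplest way to close this gap is to pull apart the two halves of a double well. We thus consider
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N\big(-\Delta_j+V(x_j)\big)+\frac{\lambda}{N-1}\sum_{i<j}w(x_i-x_j)
\end{equation}
on $\gH^N=L^2_{\rm sym}(\R^{dN})$, where $V$ has two wells at a distance $L\to\infty$. The two lowest eigenvalues of the mean-field Hamiltonian are then separated by a tunneling gap $\tau\to0$. The corresponding eigenfunctions combine into two modes $u_1,u_2$, one in each well, with occupation numbers $\cN_1,\cN_2$.

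Rougerie and Spehner \cite{RS} proved that number fluctuations are suppressed when tunneling is negligible, essentially for $\tau\ll N^{-1}$. Olgiati, Rougerie and Spehner \cite{ORS} reached $\tau=N^{-\delta+o(1)}$ for any $\delta>0$. For \emph{small enough} $\lambda$ they proved that the ground state satisfies
\begin{equation}\label{eq:ORS}
\big\langle(\cN_1-\cN_2)^2\big\rangle=o(N),\qquad E_0(N)=E_{2\text{-mode}}+E^{\rm Bog}+o(1),
\end{equation}
where $E_{2\text{-mode}}$ is the lowest energy available with the two modes and $E^{\rm Bog}$ is a Bogoliubov correction. To our knowledge this is the best result so far. Three questions are raised in \cite{ORS} and in the review \cite{Olg}: to remove the smallness of $\lambda$, to find the true size of the variance, and to describe the excited states. We answer all three.

The answers are expressed through the Josephson Hamiltonian
\begin{equation}\label{eq:HJintro}
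\HJ=\frac{\kappa}{N}k^2+\frac{N\tau}{2}(1-\cos\theta),
\end{equation}
where $k$ is half the population imbalance and $\theta$ is the conjugate phase. The constant $\kappa>0$ is the derivative of the one-well chemical potential with respect to the mass. This model, with this value of $\kappa$, is standard in the physics literature \cite{SFGS,ZSL,PS}, where it is obtained by quantizing a reduced Gross-Pitaevskii dynamics. We derive it from \eqref{eq:HN} for all $\lambda>0$, along any sequence $N,L\to\infty$. In particular \eqref{eq:ORS} always holds. When $N^2\tau\to\infty$ we find
\begin{equation}\label{eq:box}
\boxed{\ \big\langle(\cN_1-\cN_2)^2\big\rangle\sim N\sqrt{\tau/\kappa},\qquad E_j(N)-E_0(N)\sim j\sqrt{\kappa\tau}\ }
\end{equation}
for the variance and the excitation energies. When $N^2\tau$ stays bounded, the variance is bounded, the level spacing is governed by Mathieu's equation, and the condensate is fragmented.

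The difficulty is that $\HJ$ lives on the energy scale $\sqrt\tau+N^{-1}$, while the Bogoliubov energy is of order one and its corrections are of order $N^{-1}$. We therefore avoid expanding the energy of the excited particles to this precision. We keep it as an exact eigenvalue, and compute only how it depends on $k$.

\section{Main statements}

\subsection{The double well Hamiltonian}

The setting is that of \cite{ORS}.

\begin{assumption}[\textbf{The potentials}]\label{ass}
Let $d\in\{1,2,3\}$, $s\ge2$, $\lambda>0$, $x_L=(L/2,0,\dots,0)$ and
\[V(x)=\min\{|x-x_L|^s,|x+x_L|^s\}.\]
The function $w\not\equiv0$ is bounded, radial and compactly supported, with $w\ge0$ and $\widehat w\ge0$.
\end{assumption}

Then $\widehat w\in L^1$, and we take $w$ continuous. Throughout, $N\to\infty$ and $L\to\infty$ along an arbitrary sequence, and statements are meant for $N,L$ large. Constants $c,C>0$ do not depend on $N,L$. We write $X[\Phi]=\langle\Phi,X\Phi\rangle$ for quadratic forms, and use the usual notation $a,a^\dagger,\dG,\Gamma$ of second quantization.

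Let $E_0(N)<E_1(N)\le\dots$ be the eigenvalues of $H_N$ and $\Psi_{\rm gs}>0$ its normalized ground state. Let $u_+>0$ be the normalized minimizer of the Hartree functional
\[\int|\nabla u|^2+V|u|^2+\frac\lambda2\iint|u(x)|^2w(x-y)|u(y)|^2,\]
and $e_{\rm H}$ the minimum. The operator $h_{\rm MF}=-\Delta+V+\lambda w*u_+^2$ has lowest eigenvalues $\mu_+<\mu_-$, with real normalized eigenfunctions $u_\pm$. We choose $u_->0$ on $\{x_1>0\}$ (see Lemma \ref{lem:onebody}) and set
\[u_1=\frac{u_++u_-}{\sqrt2},\qquad u_2=\frac{u_+-u_-}{\sqrt2},\qquad \tau=\mu_--\mu_+,\qquad \omega=\sqrt\tau+\frac1N .\]
By Theorem \ref{thm:OR}, $\tau=T^{1+o(1)}$, where
\[T=e^{-2A(L/2)},\qquad A(r)=\frac{r^{1+s/2}}{1+s/2}.\]

The operators $\cN_1,\cN_2,\cN_-$ count the particles in $u_1,u_2,u_-$, and $\cN_\perp=N-\cN_1-\cN_2$. We also use the imbalance between the two half-spaces,
\[\gD=\dG(\sigma),\qquad\sigma(x)=\operatorname{sign}(x_1).\]
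Finally, $E_{2\text{-mode}}$ is the minimum of $H_N[\Psi]$ over normalized $\Psi\in\bigotimes^N_{\rm sym}\operatorname{span}(u_+,u_-)$.

\subsection{Effective Hamiltonians}

We need the following known result, see \cite[Sections 4--5]{GS} and \cite{NNS,Der}.

\begin{lemma}[\textbf{Quadratic Hamiltonians}]\label{lem:quad}
Let $\sD\ge c>0$ have compact resolvent and let $\sK\ge0$ be trace class, both real. Put $\se=(\sD^2+2\sD^{1/2}\sK\sD^{1/2})^{1/2}\ge\sD$. Then $\se-\sD$ is trace class and, in a real orthonormal basis, the operator
\[\dG(\sD)+\frac12\sum_{m,n}\sK_{mn}(a_m+a_m^\dagger)(a_n+a_n^\dagger)\]
is mapped to $\frac12\Tr(\se-\sD)+\dG(\se)$ by a unitary Bogoliubov transformation. Its ground state is Gaussian, hence not orthogonal to the vacuum.
\end{lemma}

\noindent\textbf{One-well quantities.} Let $\varphi>0$ be the normalized minimizer of
\[\int|\nabla v|^2+|x|^s|v|^2+\frac\lambda4\iint|v(x)|^2w(x-y)|v(y)|^2.\]
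Let $D_0=-\Delta+|x|^s+\frac\lambda2w*\varphi^2-\mu_0\ge0$, with $\mu_0$ fixed by $D_0\varphi=0$. Let $K_0\ge0$ have the kernel $\frac\lambda2\varphi(x)w(x-y)\varphi(y)$, and put $w_0=\int\varphi^2\,w*\varphi^2>0$. Denote by $\sD_0,\sK_0$ the compressions of $D_0,K_0$ to $\{\varphi\}^\perp$, and by $\se_0$ the operator associated with them in Lemma \ref{lem:quad}. We define
\begin{equation}\label{eq:kappa}
E^{\rm Bog}=\Tr(\se_0-\sD_0-\sK_0),\qquad
\kappa=\min_{\langle\varphi,v\rangle=1}(D_0+2K_0)[v]=\big\langle\varphi,(D_0+2K_0)^{-1}\varphi\big\rangle^{-1}.
\end{equation}
This $E^{\rm Bog}$ is the limit as $L\to\infty$ of the quantity so named in \cite[Section 2.2]{ORS}. For every $\lambda>0$,
\begin{equation}\label{eq:kappabounds}
0<\kappa<\lambda w_0 .
\end{equation}
Indeed, $D_0+2K_0\ge0$ has compact resolvent. It has no kernel, because $\ker D_0=\mathbb C\varphi$ and $K_0[\varphi]>0$. The choice $v=\varphi$ gives $\lambda w_0$. This choice is optimal only if $K_0\varphi$ is proportional to $\varphi$, which would make the nonzero integrable function $w*\varphi^2$ constant.

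\medskip
\noindent\textbf{Josephson Hamiltonian.} Let $\Z_N=\Z+N/2$ and $(\nabla z)_k=z_{k+1}-z_k$. On $\ell^2(\Z_N)$ we define
\begin{equation}\label{eq:HJ}
\HJ[z]=\frac\kappa N\|kz\|^2+\cT[z],\qquad\cT[z]=\frac{N\tau}4\|\nabla z\|^2 .
\end{equation}
In Fourier variables this is \eqref{eq:HJintro}, with periodic boundary conditions if $N$ is even and antiperiodic ones if $N$ is odd. Let $\eps_0<\eps_1\le\dots$ be its eigenvalues and $g=(g_k)$ its positive normalized ground state. For fixed $j$ one has $\eps_j\le C_j\omega$, see Lemma \ref{lem:HJ}.

\subsection{Main theorems}

Assumption \ref{ass} is the only hypothesis.

\begin{theorem}[\textbf{Energy and excitation spectrum}]\label{thm:spec}\mbox{}
\begin{itemize}
\item[(i)] \textbf{Ground state energy.}
\[E_0(N)=E_{2\text{\rm-mode}}+E^{\rm Bog}+o(1)=Ne_{\rm H}-\frac\lambda4w_0+E^{\rm Bog}+o(1).\]
\item[(ii)] \textbf{Bounded excitation energies.} Let $\Lambda_0\le\Lambda_1\le\dots$ be the eigenvalues of $\HJ\otimes1+1\otimes\dG(\se_0\oplus\se_0)$. For every fixed $E$, uniformly in the indices $j$ with $\Lambda_j\le E$,
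\[E_j(N)-E_0(N)=\Lambda_j+o(1).\]
\item[(iii)] \textbf{Small excitation energies.} For every sequence $\eta\to0$, uniformly in the indices $j$ with $\eps_j\le\eta$,
\[E_j(N)-E_0(N)=\eps_j-\eps_0+o(\eps_j+\omega).\]
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Number fluctuations in the ground state}]\label{thm:gs}
In the state $\Psi_{\rm gs}$ we have $\langle\cN_\perp^2\rangle\le C$ and
\begin{align}
\langle\gD^2\rangle&=4\|kg\|^2+o(N\omega),\label{eq:varD}\\
\big\langle(\cN_1-\cN_2)^2\big\rangle&=4\|kg\|^2+o(N\omega)+O(\sqrt{N\omega}),\label{eq:var12}\\
\langle\cN_-\rangle&=\frac N4\|\nabla g\|^2+o(\omega^{-1}),\label{eq:Nminus}\\
\sum_{k\in\Z_N}\big|\mathbb P(\gD=2k)-g_k^2\big|&\to0.\label{eq:law}
\end{align}
In particular $\langle(\cN_1-\cN_2)^2\rangle\le C(1+N\sqrt\tau)$.
\end{theorem}

\begin{corollary}[\textbf{Asymptotic regimes}]\label{cor}\mbox{}
\begin{itemize}
\item[(a)] If $N^2\tau\to\infty$, then \eqref{eq:box} holds for each fixed $j\ge1$. Moreover
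\[\langle\gD^2\rangle\sim N\sqrt{\tau/\kappa},\qquad\langle\cN_-\rangle\sim\tfrac14\sqrt{\kappa/\tau},\]
and $(N^2\tau/\kappa)^{-1/4}\gD$ converges in law to a standard Gaussian.
\item[(b)] Let $N^2\tau\to\gamma\in[0,\infty)$, with $N$ of fixed parity. Let $\eps_j^\gamma$ be the eigenvalues of $\kappa k^2+\frac\gamma4\nabla^*\nabla$ on $\ell^2(\Z_N)$, and $g^\gamma$ its normalized, nonnegative, even ground state. Then
\[N\big(E_j(N)-E_0(N)\big)\to\eps_j^\gamma-\eps_0^\gamma,\qquad\langle\gD^2\rangle\to4\|kg^\gamma\|^2,\qquad\frac{\langle\cN_-\rangle}N\to\frac14\|\nabla g^\gamma\|^2>0.\]
For $\gamma=0$ the last two limits are $0$ and $1/2$ if $N$ is even, and $1$ and $1/4$ if $N$ is odd.
\end{itemize}
Hence $\Psi_{\rm gs}$ is completely condensed in $u_+$ if and only if $N^2\tau\to\infty$.
\end{corollary}

Some remarks on these statements.

\smallskip\noindent\textbf{1.} Theorem \ref{thm:spec}(i) and the last bound of Theorem \ref{thm:gs} give \eqref{eq:ORS} without its two restrictions. That bound is the one proposed in \cite{Olg}, with the true gap $\tau$ in place of $T$. Theorem \ref{thm:spec}(ii) confirms the expectation, stated in the introduction of \cite{ORS}, that the spectrum is a sum of two independent contributions.

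\smallskip\noindent\textbf{2.} The charging term of the Bose-Hubbard model in \cite{ORS} is asymptotically $\lambda w_0k^2/N$. By \eqref{eq:kappabounds}, using it in \eqref{eq:box} would give a wrong constant in both formulas. The reason is that the condensate changes shape when particles are added to a well. The smallness of $\lambda$ serves in \cite[Section 8.2]{ORS} to make a certain coefficient positive. In the limit that coefficient is $\kappa/4$.

\smallskip\noindent\textbf{3.} We give no rates for the $o(\cdot)$ terms. When $N$ is odd and $N^2\tau\to0$, we show that the first gap is $o(N^{-1})$ but do not determine its size.

\subsection{Sketch of proof}

We allow wave functions to jump across the barrier $\{x_1=0\}$, which amounts to imposing Neumann conditions there. A small one-body rotation then turns $H_N$, up to negligible errors, into the sum of $\tau\cN_-$ and of a Hamiltonian which conserves the number of particles on each side. The latter is a direct sum of operators $\bH(k)$, all acting on the same Fock space of excitations (Section \ref{sec:map}).

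In Section \ref{sec:fiber} we use perturbation theory around the exact ground state $\Omega$ of $\bH(0)$. Reflection symmetry kills the first order, and the second order is $\kappa k^2/N$. Bogoliubov theory is only needed with precision $o(1)$, to provide a gap and to identify $\kappa$.

In Section \ref{sec:red} we show that $\tau\cN_-$ becomes the discrete Dirichlet form $\cT$. For upper bounds the jumps must be removed from the trial states. An Agmon estimate in Fock space shows that this costs $o(\omega)$. Section \ref{sec:proofs} concludes by the min-max principle.

Several tools are borrowed. The excitation map is that of \cite{LNSS}, applied in each half-space; a different two-mode version is used in \cite{ORS}. Completing the square in the interaction and bounding $\cN^2$ by a commutator argument follow \cite{Sei,GS}. An imbalance-dependent shift of the excited modes already appears in \cite[Section 7]{ORS}. Lemma \ref{lem:agmon} adapts Agmon's method \cite{Agm}; exponential bounds on the number of excitations alone are proved in \cite{MP,NR}.

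\section{Mapping to the space of excitations}\label{sec:map}

\subsection{Cutting along the barrier}

Let $\one_r,\one_\ell$ be the indicators of $\{\pm x_1>0\}$ and $R$ the reflection $x_1\mapsto-x_1$. The words even and odd refer to $R$. Put $D=h_{\rm MF}-\mu_+$. On the space $\cV=\{f\in H^1(\{x_1\ne0\}):V^{1/2}f\in L^2\}$ define
\[q[f]=\int_{x_1\ne0}|\nabla f|^2+(V+\lambda w*u_+^2-\mu_+)|f|^2,\]
and let $\tD$ be the associated operator. The form of $D$ is the restriction of $q$ to $\cV_c=\cV\cap H^1(\R^d)$. The operator $\tD$ consists of two copies of the even part of $D$. So $\tD\ge0$, and its kernel is spanned by
\[\phi_r=\sqrt2\,\one_ru_+,\qquad\phi_\ell=\sqrt2\,\one_\ell u_+ .\]
Let $P$ project onto this kernel, $Q=1-P$ and $\phi_-=\sigma u_+$. Since $\mu_+\le C$,
\[\|f\|_\cV^2:=q[f]+\|f\|^2\asymp\int_{x_1\neq0}|\nabla f|^2+(1+V)|f|^2\]
uniformly in $L$. For real, bounded, Lipschitz $\psi$ we have
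\begin{equation}\label{eq:IMS}
\re q(\psi^2f,f)=q[\psi f]-\big\||\nabla\psi|f\big\|^2,\qquad\text{and also}\qquad\|\one_{|x_1|\le2}f\|^2\le CL^{-s}\|f\|_\cV^2 .
\end{equation}
We fix a smooth even function $0\le\chi_0\le1$ of $x_1$, equal to $0$ for $|x_1|\le1$ and to $1$ for $|x_1|\ge2$. We write $A_{\rm DW}=A(V^{1/s})$, so that $|\nabla A_{\rm DW}|^2=V$.

Let $K$ have the kernel $\lambda u_+(x)w(x-y)u_+(y)$. Let $\sD,\sK$ be the compressions of $\tD,K$ to $QL^2$, and $\se$ as in Lemma \ref{lem:quad}. Define
\begin{equation}\label{eq:kappaL}
I=\int u_+^2\,w*u_+^2,\qquad E_{\rm B}=\frac12\Tr(\se-\sD),\qquad\kappa_L=\min_{\xi\in Q\cV}(\tD+2K)[\phi_-+\xi].
\end{equation}
The next lemma is proved in Appendix \ref{app:one}.

\begin{lemma}[\textbf{One-body estimates}]\label{lem:onebody}\mbox{}
\begin{itemize}
\item[(i)] $\tD\ge cQ$ and $\|e^{\frac34A_{\rm DW}}u_+\|\le C$. Up to a sign, $u_-=\sigma|u_-|$, and $u_-$ is odd.
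\item[(ii)] The function $\zeta=Qu_-$ satisfies $q[\zeta]=\tau$ and $\beta:=\|\zeta\|=o(\sqrt\tau)$. Moreover $\|u_+^2-u_-^2\|_{L^1}\le C\tau^{7/8}$.
\item[(iii)] $\kappa_L\to\kappa$, $I\to w_0/2$, $\frac12\Tr\sK\to\Tr\sK_0$ and $E_{\rm B}\to\Tr(\se_0-\sD_0)$. The ordered eigenvalues of $\sD$ and $\se$ converge to those of $\sD_0\oplus\sD_0$ and $\se_0\oplus\se_0$.
\end{itemize}
\end{lemma}

Write $u_-=\alpha\phi_-+\zeta$, with $\alpha=\sqrt{1-\beta^2}$. Let $W$ be the rotation by the angle $\arcsin\beta$ in the plane $\operatorname{span}(u_-,\phi_-)$ which maps $u_-$ to $\phi_-$, extended by the identity. Explicitly,
\begin{equation}\label{eq:W}
Wu_-=\phi_-,\qquad Wf=f-\frac{\langle\phi_-,f\rangle}{1+\alpha}(u_-+\phi_-)\quad\text{for }f\perp u_- .
\end{equation}
The unitary $W$ preserves $\cV$, commutes with $R$ and fixes even functions. It maps $u_1,u_2$ to $\phi_r,\phi_\ell$, so $Q'=W^*QW$ projects onto $\{u_+,u_-\}^\perp$. The range of $Q(W-1)$ is spanned by $\zeta$. Hence
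\begin{equation}\label{eq:Wbounds}
\|W-1\|\le C\beta,\qquad\|Q(W-1)f\|_\cV\le C\sqrt\tau\|f\| .
\end{equation}
The rotation makes the tunneling term explicit:
\begin{equation}\label{eq:Wform}
0\le q[Wf]+\tau|\langle u_-,f\rangle|^2-q[f]\le\tau\|Q'f\|^2\qquad\text{for }f\in\cV_c .
\end{equation}
To see this, write $f=zu_-+f'$ with $f'\perp u_-$, and put $z'=\langle\phi_-,f'\rangle/(1+\alpha)$. Then $|z'|\le\|Q'f\|$, because $\phi_-\perp u_+$. Since $\tD\phi_-=0$ and $q(u_-,f')=0$, we have $q[Wf]=q[f'-z'u_-]=q[f']+\tau|z'|^2$, whereas $q[f]=q[f']+\tau|z|^2$.

\subsection{Completing the square}

Since $\widehat w\ge0$, there is a finite, positive, radial measure $\nu$ such that
\[\frac\lambda2w(x-y)=\int f_p(x)f_p(y)\,d\nu(p),\qquad f_p(x)=\cos(p\cdot x)+\sin(p\cdot x).\]
Put $m_p=\langle u_+,f_pu_+\rangle$ and $F_p=(N-1)^{-1/2}\big(\dG(f_p)-(N-1)m_p\big)$. Expanding the square and using $\mu_+=e_{\rm H}+\lambda I/2$ gives the identity
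\begin{equation}\label{eq:square}
H_N=E_{\rm mf}+\cK,\qquad\cK=\dG(D)+\int F_p^2\,d\nu,\qquad E_{\rm mf}=Ne_{\rm H}+\frac\lambda2I-\frac{\lambda Nw(0)}{2(N-1)} .
\end{equation}
We also record that, for $Y$ bounded, $P_2$ a rank two orthogonal projection and $\Psi\in\gH^N$,
\begin{equation}\label{eq:dGY}
\|\dG(Y-P_2YP_2)\Psi\|\le C\|Y\|\sqrt N\,\big\|(\dG(1-P_2)+1)^{1/2}\Psi\big\| .
\end{equation}
This follows by splitting $Y$ into blocks. Each off-diagonal block gives two terms of the form $a^\dagger a$, in which one factor acts in the range of $1-P_2$ and the other is bounded by $\sqrt N$. For the remaining block use $\dG(1-P_2)\le N$.

\subsection{Excitation space and fiber Hamiltonians}

Let $\gF_\perp$ be the Fock space over $QL^2$. On it put $\cN^j=\dG(\one_j)$ for $j=r,\ell$, and $\cN=\cN^r+\cN^\ell$. For $k\in\Z_N$ with $|k|\le N/2$ let $n_r=N/2+k$ and $n_\ell=N/2-k$. Let $\gG_k\subset\gF_\perp$ be the subspace where $\cN^r\le n_r$ and $\cN^\ell\le n_\ell$. For every $\Psi\in\gH^N$ there is a unique family $\Phi=(\Phi_k)\in\bigoplus_k\gG_k$ such that
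\begin{equation}\label{eq:map}
\widetilde\Psi:=W^{\otimes N}\Psi=\sum_k\sum_{i_r,i_\ell}\frac{a^\dagger(\phi_r)^{n_r-i_r}\,a^\dagger(\phi_\ell)^{n_\ell-i_\ell}}{\sqrt{(n_r-i_r)!\,(n_\ell-i_\ell)!}}\,\one(\cN^r=i_r,\cN^\ell=i_\ell)\,\Phi_k .
\end{equation}
We call $\Phi$ the \emph{excitation vector} of $\Psi$, and set $\Phi_k=0$ for $|k|>N/2$. The map $\Psi\mapsto\Phi$ is unitary and transforms $\cN_\perp$ into $\cN$. The $k$-th term of \eqref{eq:map} is the component of $\widetilde\Psi$ on which $\gD=2k$.

Define
\[t=t_k=\frac k{\sqrt{N-1}},\qquad S_j(k)=(n_j-\cN^j)_+^{1/2},\qquad b_p=2\langle u_+,f_p\phi_-\rangle,\]
\[v_p=Qf_pu_+,\qquad v_p^j=\one_jv_p,\qquad B_p=Q\Big(f_p-\sum_j\langle\phi_j,f_p\phi_j\rangle\one_j\Big)Q .\]
Multiplication by $f_p$ preserves each half-space. Hence $F_p$, applied to $\widetilde\Psi$, acts on each $\Phi_k$ separately, as
\begin{equation}\label{eq:Fk}
F_p(k)=tb_p+\frac{m_p+\dG(B_p)}{\sqrt{N-1}}+\sqrt{\frac2{N-1}}\sum_{j=r,\ell}\Big(S_j(k)a(v_p^j)+a^\dagger(v_p^j)S_j(k)\Big).
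\end{equation}
We use this formula to define $F_p(k)$ on the larger, $k$-independent space
\[\gG=\one(\cN^r\le N,\ \cN^\ell\le N)\,\gF_\perp,\]
and also for $k=0$ when $N$ is odd. Each $F_p(k)$ is bounded and self-adjoint on $\gG$, changes $\cN$ by at most one, and satisfies
\begin{equation}\label{eq:Fbound}
\|(F_p(k)-tb_p)\Phi\|\le C\|(\cN+1)^{1/2}\Phi\| .
\end{equation}
The \emph{fiber Hamiltonians} are the operators with compact resolvent
\[\bH(k)=\dG(\sD)+\int F_p(k)^2\,d\nu\ \ge\ c\,\cN\qquad\text{on }\gG .\]
Since $\nu$ is invariant under $R$, $b_{Rp}=-b_p$ and $\Gamma(R)F_p(k)\Gamma(R)=F_{Rp}(-k)$, we have
\begin{equation}\label{eq:sym}
\Gamma(R)\bH(k)\Gamma(R)=\bH(-k).
\end{equation}
Let $E_*$ and $\Omega$ be the lowest eigenvalue and a normalized ground state of $\bH(0)$. We put
\[\bL=\bH(0)-E_*,\qquad\Er=E_{\rm mf}+E_* .\]

On the Fock space over $L^2(\R^d)$ we use the norm $\|\Phi\|_1^2=(\dG(\tD+1)+1)[\Phi]$. It is equivalent to $\sum_n\int\mathfrak d(\Phi^{(n)})$, where $\Phi^{(n)}$ is the $n$-particle component and
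\[\mathfrak d(\Phi^{(n)})=\sum_{i=1}^n|\nabla_i\Phi^{(n)}|^2+\Big(1+\sum_{i=1}^n(1+V(x_i))\Big)|\Phi^{(n)}|^2 .\]
By \eqref{eq:Fbound}, $(\bH(k)+1)[\Phi]\asymp\|\Phi\|_1^2$ on $\gG$ when $t$ is bounded.

\section{Bounds on the fiber Hamiltonians}\label{sec:fiber}

\subsection{Bogoliubov approximation}

On $\gF_\perp$ define
\[\bB(t)=\dG(\sD)+\int\big(tb_p+a(v_p)+a^\dagger(v_p)\big)^2d\nu .\]
Since $\sK=2\int|v_p\rangle\langle v_p|\,d\nu$, Lemma \ref{lem:quad} shows that $\bB(0)$ is unitarily equivalent to $E_{\rm B}+\dG(\se)$. For real $\xi$, the functional in \eqref{eq:kappaL} equals $q[\xi]+\int(b_p+2\langle v_p,\xi\rangle)^2d\nu$. Its minimizer $\xi$ is real, and $\|\xi\|_\cV\le C$. With $G=a^\dagger(\xi)-a(\xi)$, the Euler-Lagrange equation for $\xi$ gives
\begin{equation}\label{eq:weyl}
e^{-tG}\,\bB(t)\,e^{tG}=\bB(0)+\kappa_Lt^2 .
\end{equation}

\begin{lemma}[\textbf{Second moment of excitations}]\label{lem:second}
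Let $\mathbb K$ be $\cK$, $\bH(k)$ or $\bB(t)$, and let $\mathbb D$ be its first term, $\dG(D)$ or $\dG(\sD)$. In the first case let $\cN$ stand for $\cN_\perp$. Then
\[(\cN\mathbb D)[\Phi]+\|\cN\Phi\|^2\le C\|(\mathbb K+1)\Phi\|^2 .\]
In the last two cases, for bounded $t$, we also have $\|\mathbb D\Phi\|\le C\|(\mathbb K+1)\Phi\|$.
\end{lemma}

\begin{proof}
In each case $\mathbb K=\mathbb D+\int X_p^2\,d\nu$, where $\mathbb D\ge c\cN$ commutes with $\cN$ and $X_p$ changes $\cN$ by at most one. Let $\cN_{(n)}=\min(\cN,n)$. By \eqref{eq:dGY} or by the explicit formulas, $\|[X_p,\cN_{(n)}]\Phi\|\le C\|(\cN+1)^{1/2}\Phi\|$. Thus
\[\re\langle\cN_{(n)}\Phi,X_p^2\Phi\rangle=\cN_{(n)}[X_p\Phi]+\re\langle[X_p,\cN_{(n)}]\Phi,X_p\Phi\rangle\ge-C\|(\cN+1)^{1/2}\Phi\|\,\|X_p\Phi\| .\]
It follows that
\[c\|\cN_{(n)}\Phi\|^2\le(\cN_{(n)}\mathbb D)[\Phi]\le\|\cN_{(n)}\Phi\|\,\|\mathbb K\Phi\|+C(\mathbb K+1)[\Phi].\]
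Letting $n\to\infty$ gives the first claim. The second follows because $\|X_p^2\Phi\|\le C\|(\cN+1)\Phi\|$ in those cases.
\end{proof}

\begin{lemma}[\textbf{Bogoliubov theory in a fiber}]\label{lem:bog}
Fix $t_1>0$. Uniformly for $|t|\le t_1$ and $\Phi\in\gG$,
\begin{align}
\big|\bH(k)[\Phi]-\bB(t)[\Phi]\big|&\le CN^{-1/4}\|(\cN+1)\Phi\|^2,\label{eq:HB}\\
\inf\operatorname{spec}\bH(k)&=E_{\rm B}+\kappa_Lt^2+O(N^{-1/4}).\label{eq:ek}
\end{align}
Moreover $\bL\ge c$ on $\{\Omega\}^\perp$, and $\Gamma(R)\Omega=\Omega$.
\end{lemma}

\begin{proof}
We have $\big|\sqrt{2/(N-1)}\,S_j(k)-1\big|\le C\sqrt{(|k|+\cN+1)/N}$. Hence
\[\big\|\big(F_p(k)-tb_p-a(v_p)-a^\dagger(v_p)\big)\Phi\big\|\le CN^{-1/4}\|(\cN+1)\Phi\|,\]
which gives \eqref{eq:HB}. The first two eigenvalues of $\bH(k)$ are bounded, as one sees with the vacuum and a one-particle state. By Lemma \ref{lem:second}, $\|\cN\Phi\|\le C\|\Phi\|$ on the span of the corresponding eigenvectors. By \eqref{eq:HB}, \eqref{eq:weyl} and the min-max principle, these eigenvalues are at least $E_{\rm B}+\kappa_Lt^2$ and $E_{\rm B}+\kappa_Lt^2+c$ respectively, up to $O(N^{-1/4})$.

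Conversely, the ground state of $\bB(t)$ has $\|\cN\Phi\|\le C$ by the same lemma. Projecting it on $\{\cN\le N\}$ and normalizing raises its energy by at most $CN^{-1/2}$. With \eqref{eq:HB}, this proves \eqref{eq:ek} and the gap.

By \eqref{eq:sym} and the gap, $\Gamma(R)\Omega=\pm\Omega$. Since $\bB(0)[\Omega]=E_{\rm B}+o(1)$, the vector $\Omega$ is within $o(1)$ of a ground state of $\bB(0)$. The latter is nondegenerate and not orthogonal to the vacuum, hence invariant under $\Gamma(R)$. So the sign is $+$.
\end{proof}

\subsection{Decay of the excitations}

\begin{lemma}[\textbf{Agmon estimate in Fock space}]\label{lem:agmon}
There is $\delta>0$, independent of $N$ and $L$, such that $M=1+\delta e^{\frac34A_{\rm DW}}$ satisfies
\[\sum_n\int\prod_{i=1}^nM(x_i)^2\;\mathfrak d(\Omega^{(n)})\le C .\]
In particular $\|\cN^a\Omega\|_1\le C_a$ for every $a\ge0$.
\end{lemma}

\begin{proof}
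Let $M_h=\min(M,h)$ with $h\ge2$. All constants are independent of $h$.

\emph{Step 1: a one-body inequality.} Take a partition $\psi_1^2+\psi_2^2=1$ with gradients bounded by $C/r$, such that $\psi_1=0$ where $V\le r^s$ and $\psi_1=1$ where $V\ge(2r)^s$. By \eqref{eq:IMS} and $q[\psi_2f]\ge0$, for $r$ large,
\[q[f]\ge q[\psi_1f]-Cr^{-2}\|f\|^2\ge\frac34\int_{V\ge(2r)^s}V|f|^2-Cr^{-2}\|f\|^2 .\]
We have $|\nabla\log M_h|^2\le\frac9{16}V$ everywhere, and $|\nabla\log M_h|^2\le C_r\delta^2$ where $V\le(2r)^s$. Hence $|\nabla\log M_h|^2\le\frac34\tD+Cr^{-2}+C_r\delta^2$. Recall that $\tD+P\ge c(\tD+1)$, and fix $r$ large. For all small $\delta$ we get, with $c'>0$ independent of $\delta$,
\begin{equation}\label{eq:ag1}
\tD+P-|\nabla\log M_h|^2\ge c'(\tD+1).
\end{equation}

\emph{Step 2: conjugation.} Let $\widehat\gG$ be the subspace $\{\cN^r\le N,\cN^\ell\le N\}$ of the Fock space over all of $L^2(\R^d)$. Formula \eqref{eq:Fk} extends $F_p(0)$ to $\widehat\gG$, and $\Omega$ is an eigenvector of $\dG(\tD+P)+\int F_p(0)^2d\nu$ with eigenvalue $E_*$. On $\widehat\gG$ the operator $\Gamma(M_h)$ is bounded and invertible. It preserves the form domain and commutes with $S_j(0)$.

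By Lemma \ref{lem:onebody}(i) and the pointwise bound $|v_p^j|\le Cu_+$,
\[\|(M_h^{\pm1}-1)\phi_j\|+\|(M_h^{\pm1}-1)v_p^j\|\le C\delta .\]
Since $M_h$ commutes with multiplication operators, it follows that
\[\|M_hPM_h^{-1}-P\|+\|M_hB_pM_h^{-1}-B_p\|\le C\delta .\]
Therefore $\Gamma(M_h)F_p(0)\Gamma(M_h)^{-1}=F_p(0)+Z_p$, where $\|Z_p\Theta\|+\|Z_p^*\Theta\|\le C\delta\|(\cN+1)^{1/2}\Theta\|$. By the Cauchy-Schwarz inequality,
\[\re\langle\Theta,(F_p(0)+Z_p)^2\Theta\rangle\ge-C\delta^2(\cN+1)[\Theta].\]
Test the eigenvalue equation against $\Gamma(M_h)^2\Omega$ and put $\Theta=\Gamma(M_h)\Omega$. Using \eqref{eq:IMS} in each variable and \eqref{eq:ag1}, we find
\[E_*\|\Theta\|^2\ge c'\,\dG(\tD+1)[\Theta]-C\delta\,(\cN+1)[\Theta].\]
We fix $\delta$ small and conclude that $\|\Theta\|_1\le C\|\Theta\|$.

\emph{Step 3: conclusion.} On the configurations with $\sum_i(1+V(x_i))\le r$, the weight $\prod_iM(x_i)$ is bounded by a constant $C_r$. So $\|\Theta\|^2\le C_r^2+Cr^{-1}\|\Theta\|_1^2$, and a large $r$ gives $\|\Theta\|_1\le C$. Since $|\nabla\log M_h|^2\le V$, the weight can be moved outside the gradients. Let $h\to\infty$. The last claim holds because $M\ge1+\delta$.
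\end{proof}

\subsection{The charging energy}

\begin{proposition}[\textbf{Dependence on the imbalance}]\label{prop:charge}
There are a constant $t_0>0$ and a vector $\Omega_1\in\gG$, with $\Omega_1\perp\Omega$ and $\|(\bH(0)+1)\Omega_1\|\le C$, such that the following holds. Let $\Phi\in\gG$ be in the form domain and $z=\langle\Omega,\Phi\rangle$. For $|t|\le t_0$,
\begin{equation}\label{eq:sharp}
(\bH(k)-E_*)[\Phi]=\big(1+O(|t|)+o(1)\big)\Big(\bL[\Phi-zt\Omega_1]+\kappa t^2|z|^2\Big),
\end{equation}
uniformly in $k$ and $\Phi$. For all $k$,
\begin{equation}\label{eq:coercive}
(\bH(k)-E_*)[\Phi]\ge c\big(t^2\|\Phi\|^2+\|\Phi-z\Omega\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: expansion.} Let $|t|\le1$, and write $F_p(k)=F_p(0)+tb_p+Y_p(k)$. Here $Y_p(k)$ is the last term of \eqref{eq:Fk} with $S_j(k)$ replaced by $s_j(k)=S_j(k)-S_j(0)$. We claim that
\[|s_j(k)|\le\sqrt{|k|},\qquad|s_j(k)|\le C|k|\Big(\frac{\cN+1}N\Big)^{1/2},\qquad|s_j(k)+s_j(-k)|\le Ck^2\Big(\frac{\cN+1}N\Big)^{3/2}.\]
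The first bound is the H\"older continuity of the square root. Where $\cN^j\le N/4$, the other two follow from Taylor's formula. Where $\cN^j>N/4$, they follow from the first, since $k=0$ or $|k|\ge1/2$. Consequently
\begin{equation}\label{eq:Y}
\begin{gathered}
\|Y_p(k)\Phi\|\le CN^{-1/4}\|(\cN+1)^{1/2}\Phi\|,\qquad\|Y_p(k)\Phi\|\le C|t|N^{-1/2}\|(\cN+1)\Phi\|,\\
\|(Y_p(k)+Y_p(-k))\Phi\|\le Ct^2N^{-1}\|(\cN+1)^2\Phi\| .
\end{gathered}
\end{equation}
Now $\bH(k)=\bH(0)+t\mathbb A+t^2U+\cR(k)$, where $\mathbb A=2\int b_pF_p(0)\,d\nu$, $U=\int b_p^2\,d\nu$ and
\[\cR(k)=\int\Big((F_p(0)+tb_p)Y_p(k)+Y_p(k)(F_p(0)+tb_p)+Y_p(k)^2\Big)d\nu .\]
Conjugation by $\Gamma(R)$ maps $\mathbb A$ to $-\mathbb A$ and $\cR(k)$ to $\cR(-k)$. Hence $\mathbb A[\Omega]=0$ and $\cR(k)[\Omega]=\frac12(\cR(k)+\cR(-k))[\Omega]$. From \eqref{eq:Fbound}, \eqref{eq:Y} and the moment bounds of Lemma \ref{lem:agmon} we obtain
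\begin{equation}\label{eq:R}
|\cR(k)[\Phi]|\le CN^{-1/4}(\cN+1)[\Phi],\qquad\|\cR(k)\Omega\|\le\frac{C|t|}{\sqrt N},\qquad|\cR(k)[\Omega]|\le\frac{Ct^2}{\sqrt N}.
\end{equation}

\emph{Step 2: second order.} Put $\Omega_1=-\bL^{-1}\mathbb A\Omega\perp\Omega$. It satisfies the stated bound, by the gap and $\|\mathbb A\Omega\|\le C$. Write $\Phi=z\Omega+\Phi'$ and $\epsilon=|t|+N^{-1/4}$. The gap gives $(\cN+1)[\Phi']\le C\bL[\Phi']$. So \eqref{eq:R} yields
\[(\bH(k)-E_*)[\Phi]=\bL[\Phi']+2t\re\big(\bar z\langle\mathbb A\Omega,\Phi'\rangle\big)+Ut^2|z|^2+O(\epsilon)\big(\bL[\Phi']+t^2|z|^2\big).\]
Complete the square and use $\bL[\Phi']\le2\bL[\Phi-zt\Omega_1]+Ct^2|z|^2$. With the bounded constant $\widetilde\kappa=U-\bL[\Omega_1]$, this gives
\begin{equation}\label{eq:sharp2}
(\bH(k)-E_*)[\Phi]=(1+O(\epsilon))\,\bL[\Phi-zt\Omega_1]+(\widetilde\kappa+O(\epsilon))\,t^2|z|^2 .
\end{equation}
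Note also that
\begin{equation}\label{eq:Phiprime}
\|\Phi'\|^2\le C\bL[\Phi-zt\Omega_1]+Ct^2|z|^2 .
\end{equation}
For small $\epsilon$, \eqref{eq:sharp2} and \eqref{eq:Phiprime} give $\inf\operatorname{spec}\bH(k)-E_*=(\widetilde\kappa+O(\epsilon))t^2$; for the upper bound take $\Phi=\Omega+t\Omega_1$. We compare this with \eqref{eq:ek} at a point where $t\asymp N^{-1/12}$, and find $\widetilde\kappa=\kappa_L+O(N^{-1/12})\to\kappa$. As $\kappa>0$, \eqref{eq:sharp} follows.

\emph{Step 3: coercivity.} For $|t|\le t_0$ with $t_0$ small, \eqref{eq:coercive} follows from \eqref{eq:sharp} and \eqref{eq:Phiprime}. For $|t|\ge t_0$ it is enough to prove $\bH(k)-E_*\ge ct^2$. By \eqref{eq:Fbound}, $Ut^2\le C(\bH(k)+1)$ for all $k$, and $U\ge\kappa_L\ge c$. This settles $|t|\ge t_1$ for a large fixed $t_1$. For $t_0\le|t|\le t_1$ use \eqref{eq:ek}.
\end{proof}

\section{Reduction to the fibers and gluing of the wells}\label{sec:red}

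For an excitation vector $\Phi$ define the nonnegative forms
\[\cP[\Phi]=\sum_k(\bH(k)-E_*)[\Phi_k],\qquad\cT[\Phi]=\frac{N\tau}4\sum_k\|\Phi_{k+1}-\Phi_k\|^2,\qquad\cL=\cP+\cT .\]

\begin{proposition}[\textbf{Reduced energy}]\label{prop:red}
Let $\Psi$ be normalized and in the form domain of $H_N$, with excitation vector $\Phi$. Put $n_-=\cN_-[\Psi]$. Uniformly in $\Psi$,
\begin{align}
\Big|\sqrt{n_-}-\tfrac12\sqrt N\|\nabla\Phi\|\Big|&\le C(\cP[\Phi]+1)^{1/2},\label{eq:hop}\\
\big|\tau n_--\cT[\Phi]\big|+\big|H_N[\Psi]-\Er-\cL[\Phi]\big|&\le o(1)\,(\cL[\Phi]+\omega).\label{eq:red}
\end{align}
For every real function $f$ with $\|f\|_\infty\le2$,
\begin{equation}\label{eq:comm}
\big\|[W^{\otimes N},\dG(f)]\Psi\big\|\le C\sqrt N\Big(\beta(\cP[\Phi]+1)^{1/2}+\tau^{7/8}(n_-+1)^{1/2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We omit the argument $\Phi$. By \eqref{eq:coercive} and $\bH(k)\ge c\cN$,
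\begin{equation}\label{eq:apriori}
\sum_k(t_k^2+\cN)[\Phi_k]\le C(\cP+1).
\end{equation}
Applying $a(\phi_-)=(a(\phi_r)-a(\phi_\ell))/\sqrt2$ to \eqref{eq:map} gives
\[n_-=\|a(\phi_-)\widetilde\Psi\|^2=\frac12\sum_k\|S_r(k+1)\Phi_{k+1}-S_\ell(k)\Phi_k\|^2 .\]
On $\gG_k$ we have $\cN\le N$, hence $|S_j(k)-\sqrt{N/2}|\le\sqrt{2/N}\,(|k|+\cN)\le C(|t_k|+\cN^{1/2})$. The triangle inequality and \eqref{eq:apriori} give \eqref{eq:hop}. Squaring, we get
\begin{equation}\label{eq:hop2}
|\tau n_--\cT|\le C\tau^{1/4}\cT+C\tau^{3/4}(\cP+1).
\end{equation}

Next, $[W^{\otimes N},\dG(f)]\Psi=\dG(Y)\widetilde\Psi$, where $Y=WfW^*-f$ has norm at most $C\beta$. By \eqref{eq:dGY} and \eqref{eq:apriori}, $Y-PYP$ contributes the first term of \eqref{eq:comm}. In the basis $u_+,\phi_-$ of the range of $P$, the matrix elements of $Y$ are
\[Y_{++}=0,\qquad Y_{+-}=Y_{-+}=\int fu_+(u_--\phi_-),\qquad Y_{--}=\int f(u_-^2-u_+^2).\]
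Since $u_+|u_--\phi_-|=u_+\big||u_-|-u_+\big|\le|u_-^2-u_+^2|$, they are $O(\tau^{7/8})$ by Lemma \ref{lem:onebody}(ii). Every term of $\dG(PYP)$ contains $a(\phi_-)$ or $a^\dagger(\phi_-)$. This gives the second term of \eqref{eq:comm}.

It remains to estimate the energy. The second quantization of \eqref{eq:Wform} reads
\[\dG(D)[\Psi]=\dG(\tD)[\widetilde\Psi]+\tau n_-+O(\tau)(\cP+1).\]
By \eqref{eq:comm}, \eqref{eq:hop2} and $\beta=o(\sqrt\tau)$, the square roots of $\int\|F_p\Psi\|^2d\nu$ and $\int\|F_p\widetilde\Psi\|^2d\nu$ differ by at most
\[o(\sqrt\tau)(\cL+1)^{1/2}+C\tau^{3/8}\cL^{1/2}.\]
The second integral is at most $\cP+E_*$. Since $\tau^{3/8}\cL^{1/2}\le\tau^{1/8}\cL+\tau^{5/8}$, the two integrals differ by $o(1)(\cL+\sqrt\tau)$. Finally,
\[\dG(\tD)[\widetilde\Psi]+\int\|F_p\widetilde\Psi\|^2d\nu=\cP+E_* .\]
With \eqref{eq:square} and \eqref{eq:hop2}, this proves \eqref{eq:red}.
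\end{proof}

A family $\Phi$ with $\cL[\Phi]<\infty$ may correspond to a wave function that jumps at the barrier. The next lemma removes the jumps.

\begin{lemma}[\textbf{Gluing map}]\label{lem:glue}
There is a contraction $\Pi$ on $\gF_\perp$, commuting with $\cN$ and uniformly bounded for $\|\cdot\|_1$, with the following properties.
\begin{itemize}
\item[(i)] If $\|\Theta_k\|_1<\infty$ for all $k$ and $\Theta_k=0$ for $|k|>N/4$, then $(\Pi\Theta_k)_k$ is the excitation vector of an element of the form domain of $H_N$.
\item[(ii)] $\|(1-\Pi)\Omega\|_1^2=o(\omega)$.
\item[(iii)] $\|(1-\Pi)\Phi\|_1\le o(1)\|(\dG(\sD)+1)\Phi\|$, uniformly in $\Phi\in\gF_\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W'$ be the unitary equal to $W$ on odd functions and to $\sigma W\sigma$ on even ones. It commutes with $\sigma$ and satisfies \eqref{eq:Wbounds}. Put
\[J=QW'\chi_0,\qquad\Pi=\one(\cN\le N/4)\,\Gamma(J).\]
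We use twice the following observation. A tensor product of $L^2$-contractions $X_i$ has norm at most $\max(1,\max_i\|X_i\|_{\cV\to\cV})$ for $\|\cdot\|_1$, because each term of $\dG(\tD+1)$ involves only one variable. In particular $\Pi$ is uniformly bounded.

(i) The operator $W^*J$ maps $\cV$ boundedly into $\cV_c$. Indeed, for odd $f$ we have $W^*Jf=Q'\chi_0f\in\cV_c$. For even $f$, the function $W^*Jf=Jf$ is even and lies in $\cV$, so it has no jump. Since $J$ commutes with $\sigma$, $\Pi$ commutes with $\cN^r$ and $\cN^\ell$. Also $\Pi\Theta_k\in\gG_k$. Now apply $(W^*)^{\otimes N}$ to the right side of \eqref{eq:map}. We get a finite sum of symmetrized products of $u_1$, $u_2$ and components of $\Gamma(W^*J)\Theta_k$. All of them are in the form domain.

(ii) Write $Q^{\otimes n}-(QW')^{\otimes n}$ as a telescoping sum of $n$ terms. By \eqref{eq:Wbounds} and the observation above, $\|(1-\Gamma(QW'))\Phi\|_1\le C\sqrt\tau\|\cN\Phi\|_1$ for $\Phi\in\gF_\perp$. Since $\one(\cN>N/4)\le4\cN/N$, we obtain
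\begin{equation}\label{eq:glue}
\|(1-\Pi)\Phi\|_1\le C\|(1-\Gamma(\chi_0))\Phi\|_1+C\omega\|\cN\Phi\|_1 .
\end{equation}
The density $\mathfrak d$ of $(1-\Gamma(\chi_0))\Omega$ is at most $C$ times that of $\Omega$. It vanishes unless some particle lies in the strip $\{|x_1|\le2\}$, where $M^2\ge\delta^2e^{\frac32A(L/2-2)}\ge cT^{-2/3}$. Lemma \ref{lem:agmon} therefore gives
\[\|(1-\Pi)\Omega\|_1^2\le C(T^{2/3}+\omega^2).\]
This is $o(\omega)$, because $\tau=T^{1+o(1)}$.

(iii) Split $\Phi$ according to $\dG(\sD)\le E'$ or $\dG(\sD)>E'$, with $E'$ fixed. The second part contributes at most $CE'^{-1/2}\|(\dG(\sD)+1)\Phi\|$. By Lemma \ref{lem:onebody}(iii), the first part is a combination of boundedly many products of boundedly many eigenfunctions $f$ of $\sD$, with eigenvalues at most $E'$. By \eqref{eq:IMS}, each of these satisfies $\|(1-\chi_0)f\|_\cV^2\le C_{E'}L^{-s}$. So \eqref{eq:glue} shows that the first part contributes $o(1)\|\Phi\|$. Let $E'\to\infty$ after $N,L\to\infty$.
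\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Let $\chi$ be the even function equal to $1$ on $[0,1]$, to $2-t$ on $[1,2]$ and to $0$ beyond. For $\rho\ge\omega^{1/8}$ put $\chi_k=\chi(t_k/\rho)$. For scalar or vector valued sequences,
\begin{equation}\label{eq:loc}
\|(1-\chi)\Theta\|\le\rho^{-1}\|t\Theta\|,\qquad\|\nabla(\chi\Theta)\|\le\|\nabla\Theta\|+C\rho^{-1}N^{-1/2}\|\Theta\| .
\end{equation}
Using $(a+b)^2\le(1+\omega^{1/4})a^2+2\omega^{-1/4}b^2$ and $\tau\le\omega^2$, we also see that
\begin{equation}\label{eq:Tcomp}
\|\nabla\Theta'\|\le(1+o(1))\|\nabla\Theta\|+\frac{C}{\omega^{1/8}\sqrt N}
\quad\Longrightarrow\quad
\cT[\Theta']\le(1+o(1))\cT[\Theta]+o(\omega).
\end{equation}
In the next two subsections $\eta\to0$ is given. Enlarging it if needed, we assume $\eta\ge\sqrt\omega$, and we take $\rho=\eta^{1/4}$.

\subsection{Energy upper bound}

\begin{proposition}[\textbf{Energy upper bound}]\label{prop:up}
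Uniformly in the indices $j$ with $\eps_j\le\eta$,
\[E_j(N)-\Er\le(1+o(1))\eps_j+o(\omega).\]
\end{proposition}

\begin{proof}
Let $z$ be a normalized vector in the span of the first $j+1$ eigenvectors of $\HJ$. Put $y=\chi z$ and
\[\Phi_k=y_k\,\Xi_k,\qquad\Xi_k=\Pi(\Omega+t_k\Omega_1).\]
By Lemma \ref{lem:glue}(i), $\Phi$ is the excitation vector of a state in the form domain, which depends linearly on $z$. By Lemma \ref{lem:second}, $\|(\dG(\sD)+1)\Omega_1\|\le C$. So Lemma \ref{lem:glue}(ii)--(iii) gives
\[\|\Xi_k-\Omega-t_k\Omega_1\|_1^2=o(\omega+t_k^2).\]
For $|t_k|\le3\rho$ it follows that $\|\Xi_k\|=1+o(1)$ and $\langle\Omega,\Xi_k\rangle=1+o(1)$. Then \eqref{eq:sharp} gives
\[(\bH(k)-E_*)[\Xi_k]\le\kappa t_k^2+o(\omega+t_k^2).\]
Moreover $\|\Xi_{k+1}-\Xi_k\|\le CN^{-1/2}$, so $\|\nabla\Phi\|\le(1+o(1))\|\nabla y\|+CN^{-1/2}$. By \eqref{eq:loc} and \eqref{eq:Tcomp},
\[\cL[\Phi]\le(1+o(1))\HJ[z]+o(\omega).\]
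Since $\|tz\|^2\le C\eta=C\rho^4$, \eqref{eq:loc} also gives $\|\Phi\|=1+o(1)$. The trial states thus form a space of dimension $j+1$. We conclude by \eqref{eq:red} and the min-max principle.
\end{proof}

\subsection{Energy lower bound}

\begin{proposition}[\textbf{Energy lower bound}]\label{prop:low}
Let $\Phi$ be as in Proposition \ref{prop:red} and put $y_k=\chi_k\langle\Omega,\Phi_k\rangle$. Then
\begin{align}
\cP[\Phi]&\ge(1-o(1))\frac\kappa N\|ky\|^2+c\|t(\Phi-y\Omega)\|^2,\label{eq:L1}\\
\cT[\Phi]&\ge(1-o(1))\cT[y]-o(\omega),\label{eq:L2}\\
\|\Phi-y\Omega\|^2&\le C\rho^{-2}\cP[\Phi].\label{eq:L3}
\end{align}
Uniformly in the indices $j$ with $\eps_j\le\eta$, we have $E_j(N)-\Er\ge(1-o(1))\eps_j-o(\omega)$.
\end{proposition}

\begin{proof}
Put $z_k=\langle\Omega,\Phi_k\rangle$, so that
\[\|\Phi_k-y_k\Omega\|^2=(1-\chi_k)^2|z_k|^2+\|\Phi_k-z_k\Omega\|^2 .\]
For $|t_k|\le2\rho$, add $1-\rho^2$ times \eqref{eq:sharp} and $\rho^2$ times \eqref{eq:coercive}. This gives
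\[(\bH(k)-E_*)[\Phi_k]\ge(1-o(1))\kappa t_k^2|z_k|^2+\frac c4t_k^2\|\Phi_k-z_k\Omega\|^2 .\]
Now use $1\ge\chi_k^2+(1-\chi_k)^2$. For $|t_k|>2\rho$ we have $y_k=0$, and we use \eqref{eq:coercive} alone. Summing over $k$ proves \eqref{eq:L1}. Inequality \eqref{eq:L2} follows from $\|\nabla z\|\le\|\nabla\Phi\|$, \eqref{eq:loc} and \eqref{eq:Tcomp}. Inequality \eqref{eq:L3} follows from \eqref{eq:loc} and \eqref{eq:coercive}.

Let $\Psi$ be normalized, in the span of the first $j+1$ eigenvectors of $H_N$. By Proposition \ref{prop:up} and \eqref{eq:red}, $\cL[\Phi]\le C\rho^4$. So $\|y\|=1+o(1)$ by \eqref{eq:L3}, and the linear map $\Psi\mapsto y$ is injective on this span. By \eqref{eq:L1}, \eqref{eq:L2} and \eqref{eq:red},
\[\HJ[y]\le(1+o(1))(E_j(N)-\Er)+o(\omega).\]
The min-max principle concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}}

The two propositions give
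\begin{equation}\label{eq:Ej}
E_j(N)=\Er+\eps_j+o(\eps_j+\omega)\qquad\text{for }\eps_j\le\eta .
\end{equation}
Since $\eps_0\le C\omega$, this proves (iii).

\medskip\noindent\emph{Proof of} (i). By \eqref{eq:Ej} and \eqref{eq:ek}, $E_0(N)=E_{\rm mf}+E_{\rm B}+o(1)$. The two-mode states are those with $\Phi_k=z_k|0\rangle$, where $|0\rangle$ is the vacuum. By reflection symmetry, $\int b_pm_p\,d\nu=0$ and $\int\|v_p^j\|^2d\nu=\frac14\Tr\sK$ for $j=r,\ell$. So \eqref{eq:Fk} gives
\[\bH(k)\big[|0\rangle\big]=Ut_k^2+\tfrac12\Tr\sK+O(N^{-1}).\]
The minimum of $U\|tz\|^2+\cT[z]$ over normalized $z$ supported in $|k|\le N/2$ is nonnegative. It is $O(\omega)$, as we see by normalizing $\chi g$ with $\rho=1$. By \eqref{eq:red},
\[E_{2\text{-mode}}=E_{\rm mf}+\tfrac12\Tr\sK+o(1).\]
Both formulas in (i) now follow from Lemma \ref{lem:onebody}(iii) and $\Tr\sK_0=\frac\lambda2(w(0)-w_0)$.

\medskip\noindent\emph{Proof of} (ii). Let $\Lambda_j'$ be the eigenvalues of $\mathbb M=\HJ\otimes1+1\otimes(\bB(0)-E_{\rm B})$. By Lemmas \ref{lem:quad} and \ref{lem:onebody}(iii), $\Lambda_j'=\Lambda_j+o(1)$ uniformly at bounded energies. Since $E_0(N)=\Er+o(1)$, it suffices to show that $E_j(N)-\Er=\Lambda_j'+o(1)$ uniformly for $\Lambda_j'\le E$. We now take $\rho$ large and \emph{fixed}. We will use
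\begin{equation}\label{eq:Gstep}
\|(e^{\pm t_{k+1}G}-e^{\pm t_kG})\Phi\|\le CN^{-1/2}\|(\cN+1)^{1/2}\Phi\| .
\end{equation}

For the upper bound, let $\Theta$ be normalized, in the span of the first $j+1$ eigenvectors of $\mathbb M$. Each $\Theta_k$ lies in the spectral subspace $\bB(0)\le E_{\rm B}+E$. Put $\Theta_k'=e^{t_kG}\Theta_k$ and $\Phi_k=\chi_k\Pi\Theta_k'$. For $|t_k|\le2\rho$, \eqref{eq:weyl} and Lemma \ref{lem:second} give $\|(\dG(\sD)+1)\Theta_k'\|\le C_{E,\rho}\|\Theta_k\|$. By Lemma \ref{lem:glue}(iii), \eqref{eq:HB} and \eqref{eq:weyl},
\[(\bH(k)-E_*)[\Pi\Theta_k']=(\bB(0)-E_{\rm B}+\kappa t_k^2)[\Theta_k]+o(1)\|\Theta_k\|^2 .\]
As $\Pi$ is a contraction independent of $k$, the bounds \eqref{eq:Gstep}, \eqref{eq:loc} and \eqref{eq:Tcomp} give $\cT[\Phi]\le\cT[\Theta]+o(1)$. Altogether,
\[\cL[\Phi]\le\Lambda_j'+o(1),\qquad\|\Phi\|\ge1-C_E\rho^{-1}-o(1).\]
We apply Lemma \ref{lem:glue}(i), \eqref{eq:red} and the min-max principle, and then let $\rho\to\infty$. This gives $E_j(N)-\Er\le\Lambda_j'+o(1)$.

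For the lower bound, let $\Psi$ be normalized, in the span of the first $j+1$ eigenvectors of $H_N$. By the upper bound, \eqref{eq:red} and Lemma \ref{lem:second}, its excitation vector satisfies $\cL[\Phi]+\|\cN\Phi\|\le C_E$. Put $\Theta_k=\chi_ke^{-t_kG}\Phi_k$. By \eqref{eq:weyl}, \eqref{eq:HB} and $\bH(k)\ge E_*$,
\[\sum_k(\bB(0)-E_{\rm B}+\kappa_Lt_k^2)[\Theta_k]=\sum_k\chi_k^2(\bB(t_k)-E_{\rm B})[\Phi_k]\le\cP[\Phi]+o(1).\]
As before, $\cT[\Theta]\le\cT[\Phi]+o(1)$. By \eqref{eq:coercive} and \eqref{eq:loc}, $\|\Theta\|\ge1-C_E\rho^{-1}$. Thus $\mathbb M[\Theta]\le E_j(N)-\Er+o(1)$ on a space of dimension $j+1$. We conclude by the min-max principle and $\rho\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:gs} and Corollary \ref{cor}}

Let $\Phi$ be the excitation vector of $\Psi_{\rm gs}$, and let $y$ be as in Proposition \ref{prop:low} with $\eta=\sqrt\omega$. By \eqref{eq:Ej} and \eqref{eq:red}, $\cL[\Phi]=\eps_0+o(\omega)\le C\omega$. Then \eqref{eq:L3} gives $\|\Phi-y\Omega\|=o(1)$, and so $\HJ[y]\ge\eps_0\|y\|^2=\eps_0-o(\omega)$. Hence \eqref{eq:L1} and \eqref{eq:L2} must both be equalities up to $o(\omega)$:
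\[\HJ[y]=\eps_0+o(\omega),\qquad\cT[\Phi]=\cT[y]+o(\omega),\qquad\|t(\Phi-y\Omega)\|^2=o(\omega).\]
The state $\Psi_{\rm gs}$ is invariant under $R^{\otimes N}$, so $\Phi_{-k}=\Gamma(R)\Phi_k$. As $\Gamma(R)\Omega=\Omega$, the sequence $y$ is even in $k$. Choose the phase of $\Omega$ so that $\langle g,y\rangle\ge0$. The gap in Lemma \ref{lem:HJ} gives $\|y-g\|=o(1)$ and $\HJ[y-g]=o(\omega)$. Therefore
\begin{equation}\label{eq:gsapprox}
\|\Phi-g\Omega\|=o(1),\qquad\|k(\Phi-g\Omega)\|^2=o(N\omega),\qquad\cT[\Phi]=\cT[g]+o(\omega).
\end{equation}
Note that $\|kg\|^2\le N\eps_0/\kappa\le CN\omega$.

Lemma \ref{lem:second} and $\dG(D)\ge\tau\cN_-$ give
\begin{equation}\label{eq:moments}
\langle\cN_\perp^2\rangle\le C,\qquad\big\langle(\cN_-+1)(\cN_\perp+1)\big\rangle\le C/\tau .
\end{equation}

\smallskip\noindent\emph{Variances.} By \eqref{eq:red}, $n_-\le C\omega/\tau$. So \eqref{eq:comm} with $f=\sigma$ gives
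\[\|\gD\Psi_{\rm gs}\|=\|\gD\widetilde\Psi_{\rm gs}\|+o(\sqrt{N\omega})=2\|k\Phi\|+o(\sqrt{N\omega}).\]
With \eqref{eq:gsapprox}, this proves \eqref{eq:varD}. On excitation vectors, $\cN_1-\cN_2$ acts as $2k-\cN^r+\cN^\ell$. By \eqref{eq:moments}, $\|(\cN_1-\cN_2)\Psi_{\rm gs}\|=2\|k\Phi\|+O(1)$. This proves \eqref{eq:var12}.

\smallskip\noindent\emph{Occupation of $u_-$.} If $N^2\tau\ge1$, then $\omega^2\le4\tau$, and \eqref{eq:Nminus} follows from $\tau n_-=\cT[g]+o(\omega)$. If $N^2\tau\le1$, then $\omega^{-1}\asymp N$, and it follows from \eqref{eq:hop} and $\|\nabla\Phi\|=\|\nabla g\|+o(1)$.

\smallskip\noindent\emph{Law of the imbalance.} The rotation $W$ is generated by $|\hat u\rangle\langle u_-|-|u_-\rangle\langle\hat u|$, where $\hat u$ is a unit vector in the range of $Q'$. By \eqref{eq:moments},
\[\|\widetilde\Psi_{\rm gs}-\Psi_{\rm gs}\|\le C\beta\big\langle(\cN_-+1)(\cN_\perp+1)\big\rangle^{1/2}\le C\beta/\sqrt\tau=o(1).\]
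In the state $\widetilde\Psi_{\rm gs}$, the event $\gD=2k$ has probability $\|\Phi_k\|^2$. So \eqref{eq:law} follows from \eqref{eq:gsapprox}. This proves Theorem \ref{thm:gs}.

Corollary \ref{cor} follows by inserting Lemma \ref{lem:HJ} into Theorems \ref{thm:spec}(iii) and \ref{thm:gs}. For its last sentence, recall that $\langle\cN_\perp\rangle\le C$, and note that every sequence has a subsequence of type (a) or (b).\qed

\appendix

\section{The one-body Hartree problem}\label{app:one}

We use the following result of Olgiati and Rougerie \cite[Theorem 2.1]{OR}.

\begin{theorem}[\textbf{Hartree problem in a double well}]\label{thm:OR}
Under Assumption \ref{ass}, for every $\epsilon>0$ and for $L$ large,
\[c_\epsilon T^{1+\epsilon}\le\tau\le C_\epsilon T^{1-\epsilon},\qquad\|u_+^2-u_-^2\|_{L^1}\le C_\epsilon T^{1-\epsilon},\]
and the third eigenvalue of $h_{\rm MF}$ is at least $\mu_-+c$.
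\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:onebody}]
(i) Apply \eqref{eq:IMS} with $f=u_+$ and $\psi=\min(e^{\frac34A_{\rm DW}},h)$. This gives $\int(\frac7{16}V-C)\psi^2u_+^2\le0$. Since $\psi$ is bounded on sublevel sets of $V$, uniformly in $h$ and $L$, the decay estimate follows.

The odd function $\chi_0\phi_-\in\cV_c$ has $q[\chi_0\phi_-]=\||\nabla\chi_0|u_+\|^2\to0$ and norm tending to $1$. By the gap in Theorem \ref{thm:OR}, $u_-$ is thus the lowest odd eigenfunction. It is the Dirichlet ground state in each half-space, and so has one sign there. All even eigenvalues of $D$ other than $0$ are at least $c$, which means that $\tD\ge cQ$.

(ii) The $L^1$ bound follows from Theorem \ref{thm:OR}. Since $u_--\zeta\in\ker\tD$, we have $q[\zeta]=\tau$, and therefore $\|\zeta\|_\cV^2\le C\tau$. As $\chi_0^2\zeta\in\cV_c$, we have $q(\chi_0^2\zeta,\zeta)=\tau\langle\chi_0^2\zeta,u_-\rangle$. So \eqref{eq:IMS} gives
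\[q[\chi_0\zeta]\le\tau\beta+CL^{-s}\tau,\qquad\|(1-\chi_0)\zeta\|^2\le CL^{-s}\tau .\]
Hence $\beta^2\le2\|Q\chi_0\zeta\|^2+2\|(1-\chi_0)\zeta\|^2\le C\tau(\beta+L^{-s})=o(\tau)$.

(iii) Translate the right half-space by $-x_L$ and extend functions by zero. Do the same on the left after a reflection. This embeds our one-body space isometrically in $L^2(\R^d)\oplus L^2(\R^d)$. Sequences bounded in $\cV$ become precompact in $L^2$, and their limit points lie in the form domain of $-\Delta+|x|^s$.

Along a subsequence, $\phi_r$ thus converges to a normalized $\varphi'\ge0$, and $\mu_+$ converges. Also $w*u_+^2\to\frac12w*\varphi'^2$ boundedly and locally uniformly. So $\varphi'$ is a nonnegative solution of the one-well Hartree equation, hence the ground state of its own mean-field operator. Since $\widehat w\ge0$, it minimizes the one-well functional, and $\varphi'=\varphi$. The whole sequence therefore converges.

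By the same compactness, if $f_L\rightharpoonup f$ then $(\tD+1)^{-1}f_L\to(D_0\oplus D_0+1)^{-1}f$ strongly. So the resolvents, extended by zero, converge in norm.

Next, $K=2\int|f_pu_+\rangle\langle f_pu_+|\,d\nu$. Its two diagonal blocks converge to $K_0$ in trace norm, because $\phi_r\to\varphi$ in $L^2$. If $w$ is supported in a ball of radius $r$, its off-diagonal blocks have trace norm at most $C\|\one_{|x_1|\le r}u_+\|\to0$. This gives the limits of $I$ and $\Tr\sK$.

By the uniform gap, $\sD^{-1}$ converges in norm. Hence so do
\[(\sD+2\sK)^{-1}=\sD^{-1/2}(1+2\sD^{-1/2}\sK\sD^{-1/2})^{-1}\sD^{-1/2}\quad\text{and}\quad\se^{-2}=\sD^{-1/2}(\sD+2\sK)^{-1}\sD^{-1/2}.\]
The eigenvalues converge as claimed. Since $\phi_-\to(\varphi,-\varphi)/\sqrt2$, we can also pass to the limit in
\[\kappa_L=2K[\phi_-]-4(\sD+2\sK)^{-1}[QK\phi_-],\]
and we obtain the corresponding expression for the minimum in \eqref{eq:kappa}.

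It remains to treat $E_{\rm B}$. In the ground state of the operator in Lemma \ref{lem:quad}, $c\langle\cN\rangle\le\frac12\Tr\sK$. Changing $\sK$ to $\sK'$ changes that operator by at most $C\|\sK-\sK'\|_{\rm tr}(\cN+1)$. So its ground state energy is Lipschitz in $\sK$ for the trace norm, on bounded sets and uniformly in $\sD\ge c$. Let $\pi=\one(\sD\le E')$, where $E'$ is not an eigenvalue of $\sD_0$. With $\pi\sK\pi$ in place of $\sK$, the energy is the trace of a continuous function of matrices of fixed size, and it converges as $L\to\infty$. Finally, $\lim_L\|\sK-\pi\sK\pi\|_{\rm tr}\to0$ as $E'\to\infty$. This proves $E_{\rm B}\to\Tr(\se_0-\sD_0)$.
\end{proof}

\section{The Josephson Hamiltonian}

\begin{lemma}[\textbf{Spectrum of $\HJ$}]\label{lem:HJ}
The ground state $g$ is even in $k$. We have $\eps_j\le C_j\omega$, and $\HJ-\eps_0\ge c\omega$ on even sequences orthogonal to $g$.
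\begin{itemize}
\item[(a)] If $N^2\tau\to\infty$, then $\eps_j\sim(j+\frac12)\sqrt{\kappa\tau}$, and both terms of $\HJ[g]$ are equivalent to $\frac14\sqrt{\kappa\tau}$. Under the law $(g_k^2)$, the variable $2k(N^2\tau/\kappa)^{-1/4}$ tends to a standard Gaussian.
\item[(b)] If $N^2\tau\to\gamma<\infty$ with $N$ of fixed parity, then $N\eps_j\to\eps_j^\gamma$, and $g\to g^\gamma$ in the norm $\|(1+|k|)\,\cdot\,\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\gamma_N=N^2\tau$, so that $N\HJ=\kappa k^2+\frac{\gamma_N}4\nabla^*\nabla$ and $N\omega=1+\sqrt{\gamma_N}$. By the Perron-Frobenius theorem the ground state is simple and positive, hence even.

In case (b), $N\HJ$ differs from its limit by an operator of norm $o(1)$. On even sequences the limit has a simple ground state, also when $\gamma=0$. This gives (b), and the two bounds along such sequences.

In case (a), $N\HJ$ is the operator $-\kappa\partial_\theta^2+\frac{\gamma_N}2(1-\cos\theta)$ on $(-\pi,\pi)$, with periodic or antiperiodic conditions. We use the harmonic approximation \cite[Section 11.1]{CFKS}; its localization proof does not depend on the conditions at $\pm\pi$. In the variable $x=(\gamma_N/4\kappa)^{1/4}\theta$, it states that the eigenvalues of $N\HJ/\sqrt{\kappa\gamma_N}$ converge to those of $\frac12(-\partial_x^2+x^2)$. The ground state then converges in $L^2$ to the Gaussian. The kinetic and potential energies are lower semicontinuous and their sum converges, so each tends to $1/4$. The characteristic function of $k$ is the overlap of the ground state with its translates in $\theta$, and it converges after rescaling. This gives (a), and the two bounds along such sequences. Every sequence has a subsequence of type (a) or (b), so the bounds hold in general.
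\end{proof}

\end{document}
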